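\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On the classification of polynomial bi-hamiltonian structures of the Lagrange top}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the polynomial Poisson bivectors on $e^*(3)$ that are compatible with the canonical one, are tangent to its symplectic leaves, and keep the integrals of the Lagrange top in involution. With no bound on the degree, we find all of them that depend on the strength of gravity. They are parametrized by a rational function of one variable and a polynomial on an affine surface, and all come from Sklyanin's separated variables. None of them is real.
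\end{abstract}

\par\noindent
PACS: 45.10.Na, 45.40.Cc
\par\noindent
MSC: 70H20; 70H06; 37K10

\section{Introduction}

Separation of variables for an integrable system on $e^*(3)$, with canonical bivector $P$, Casimir functions $C_{1,2}$ and integrals $H_{1,2}$, is governed by the equations
\begin{equation}\label{sys}
[P,P']=[P',P']=0,\qquad P'dC_{1,2}=0,\qquad \{H_1,H_2\}'=0
\end{equation}
for a second bivector $P'$ \cite{fp,ts08}. They have infinitely many local solutions, and global ones are usually sought by an ansatz.

For the Lagrange top, Tsiganov \cite{ts08} found three incompatible solutions in this way. Two of them reflect only the axial symmetry. The third is built on the complex separated variables studied in \cite{me,mt,kpr}, which follow Sklyanin's recipe \cite{sk}. Later work treats natural bivectors on the sphere \cite{ts11}, Haantjes operators \cite{to}, and flow-invariant tensors of degree at most three \cite{ts24}. As far as we know, no completeness result for (\ref{sys}) is available for this top.

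The aim of this paper is to prove one. We show that a polynomial solution either works for every axially symmetric Hamiltonian or belongs to an explicit family. The family is obtained by applying Vanhaecke's construction of compatible brackets \cite{va} (see also \cite{hu}) to Sklyanin's variables and then rotating through an angle that depends on $J_3$. The new result is that there are no other solutions.

The proof borrows the complex geometry of the top from \cite{gz}, Lie's idea of recovering a curve from a translation net \cite{li}, the use of action variables to test a recursion operator \cite{fe}, and the relation between Pad\'e approximation and torsion points \cite{ar}.

\section{The bi-hamiltonian manifolds}

In this section $M$ is a complex symplectic fourfold with bivector $P$ and form $\omega$, and $m,h$ are independent commuting functions. A \emph{solution} is a bivector $P'$ with $[P,P']=[P',P']=0$ and $\{m,h\}'=0$.

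\subsection{The control matrix}

Put $N=P'P^{-1}$. We use the following standard facts \cite{mm,fp}. The 2-forms $\omega(N^j\cdot,\cdot)$ are closed, and
\[
N^*dm=\alpha\, dm+\beta\, dh,\qquad N^*dh=\gamma\, dm+\delta\, dh .
\]
If $\sigma,\tau$ are the trace and determinant of the control matrix $F=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$, then $N$ has characteristic polynomial $(\rho^2-\sigma\rho+\tau)^2$, and
\begin{equation}\label{traces}
\{\sigma,\tau\}=0,\qquad N^*d\sigma=\sigma\, d\sigma-d\tau .
\end{equation}

\begin{lem}\label{uniq}
Two solutions with the same control matrix coincide, provided $\sigma$ is not constant on the level surfaces of $(m,h)$.
\end{lem}
\begin{proof}
Their difference kills $dm$ and $dh$, so it is a multiple of $X_m\wedge X_h$, where $X_m,X_h$ are the Hamiltonian fields. By (\ref{traces}) it also kills $d\sigma$, so it is zero.
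\end{proof}

\subsection{Equations on a level surface}

On the level surface $M_b$, $b=(m,h)$, write $X_m=\partial_\varphi$ and $X_h=\partial_z$. The operator $N$ restricts to $M_b$, where
\begin{equation}\label{plane}
N^*dz=\delta\,dz+\beta\,d\varphi,\qquad N^*d\varphi=\gamma\,dz+\alpha\,d\varphi .
\end{equation}
The closed forms $\omega(N^j\cdot,\cdot)$ vanish on $M_b$. Contracting them with lifts of $\partial_m,\partial_h$ shows that $N^{*j}d\varphi$ and $N^{*j}dz$ are closed on $M_b$. If $F$ depends only on $b$, integrating them over cycles also gives
\begin{equation}\label{act}
d(N^{*j}dI)=0\quad\text{for every action } I,\qquad dI=\Bigl(\oint d\varphi\Bigr)dm+\Bigl(\oint dz\Bigr)dh .
\end{equation}

Suppose $\beta\ne0$ and put $p=(\alpha-\delta)/\beta$, $q=-\gamma/\beta$. The \emph{slopes} $\kappa_{1,2}$ are the roots of $\kappa^2-p\kappa+q$. The vector $D_j=\partial_z+\kappa_j\partial_\varphi$ and the covector $dh+\kappa_jdm$ belong to the eigenvalue $\rho_j=\delta+\beta\kappa_j$.

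\begin{lem}\label{hydro}
Let an operator (\ref{plane}) have $\beta\ne0$, and let $N^{*j}dz$ and $N^{*j}d\varphi$ be closed for $j=1,2$. Then
\begin{equation}\label{pq}
p_z+q_\varphi=0,\qquad q_z+pq_\varphi-qp_\varphi=0,
\end{equation}
and $D_2\kappa_1=D_2\rho_1=D_1\kappa_2=D_1\rho_2=0$, even if $\kappa_1=\kappa_2$.
\end{lem}
\begin{proof}
The four closedness conditions are
\[
\delta_\varphi=\beta_z,\qquad \gamma_\varphi=\alpha_z,\qquad \delta_z+p\beta_z+q\beta_\varphi=0,\qquad \gamma_z+p\gamma_\varphi+q\alpha_\varphi=0 .
\]
Substituting $\alpha=\delta+p\beta$ and $\gamma=-q\beta$ gives (\ref{pq}). These two equations read $D_2\kappa_1+D_1\kappa_2=0$ and $\kappa_2D_2\kappa_1+\kappa_1D_1\kappa_2=0$, so both derivatives vanish. Then $D_2\rho_1=\delta_z+p\beta_z+q\beta_\varphi=0$, and likewise $D_1\rho_2=0$.
\end{proof}

\section{The Lagrange top}

The Lie--Poisson bracket and the integrals are
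\begin{gather*}
\{J_i,J_j\}=\varepsilon_{ijk}J_k,\qquad \{J_i,x_j\}=\varepsilon_{ijk}x_k,\qquad \{x_i,x_j\}=0,\\
m=H_1=J_3,\qquad h=H_2=|J|^2+ax_3,\qquad a\ne0 .
\end{gather*}
Rescaling $x$ preserves the bracket, so we take $a=2$. We fix a complex leaf
\[
\mathcal O:\quad |x|^2=c_1,\quad (x,J)=c_2,\qquad c_1c_2\neq0 .
\]
Write $Y_G=\{G,\cdot\}$, $x_\pm=x_1\pm ix_2$ and $J_\pm=J_1\pm iJ_2$. For $t\in\C^*$ let $\mathcal R_t$ be the rotation $(x_\pm,J_\pm)\mapsto t^{\pm1}(x_\pm,J_\pm)$. A function or tensor has \emph{weight} $n$ if $\mathcal R_t^*$ multiplies it by $t^n$. For a nonzero rational function $t=t(m)$, the same formula defines a birational Poisson map which preserves $m$ and $h$.

We call a solution \emph{axial} if $\beta=0$, that is, if $P'dJ_3$ is proportional to $PdJ_3$.

\begin{rem}\label{axial}
An axial solution keeps $J_3$ in involution with every rotation invariant Hamiltonian. Conversely, if $P'$ is a solution for two values of $a$, then $P'dJ_3$ annihilates $J_3$, $|J|^2$ and $x_3$, so $P'$ is axial. Thus the non-axial solutions are exactly those that depend on gravity.
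\end{rem}

\subsection{The Sklyanin bivectors}

The Lax vector $L(\lambda)=x+\lambda J+\lambda^2(0,0,1)$ has components $U_\pm=x_\pm+\lambda J_\pm$ and $V=\lambda^2+m\lambda+x_3$. Its square is
\[
W(\lambda)=V^2+U_+U_-=\lambda^4+2m\lambda^3+h\lambda^2+2c_2\lambda+c_1 .
\]
Putting $\zeta=\lambda^2+2m\lambda+h$ maps every spectral curve $\mu^2=W(\lambda)$ into the surface
\[
S:\qquad \mu^2=c_1+2c_2\lambda+\lambda^2\zeta .
\]
Let
\[
B(\lambda)=V+\tfrac12(U_+-U_-),\qquad A(\lambda)=-\tfrac12(U_++U_-).
\]
Then $\{B(\lambda),B(\lambda')\}=\{A(\lambda),A(\lambda')\}=0$ and
\[
\{B(\lambda),A(\lambda')\}=i\,\frac{\lambda^2B(\lambda')-\lambda'^2B(\lambda)}{\lambda-\lambda'} .
\]
Sklyanin's variables are the roots $\lambda_{1,2}$ of $B$ together with $\mu_j=A(\lambda_j)$. They satisfy $\mu_j^2=W(\lambda_j)$, and their only nonzero brackets are $\{\lambda_j,\mu_j\}=i\lambda_j^2$. So $P=\pi_1+\pi_2$ with $\pi_j=i\lambda_j^2\,\partial_{\lambda_j}\wedge\partial_{\mu_j}$.

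For a polynomial $f(\lambda,\mu,\zeta)\in\C[S]$ put
\[
P_f=f(\lambda_1,\mu_1,\zeta_1)\,\pi_1+f(\lambda_2,\mu_2,\zeta_2)\,\pi_2 .
\]
This is a Poisson bivector compatible with $P$. The form $dh+2\lambda_jdm=d\zeta_j-2(m+\lambda_j)d\lambda_j$ is an eigencovector of its recursion operator. Hence $P_f$ is a solution with slopes $\kappa_j=2\lambda_j$, and it is non-axial whenever $f$ is not constant.

It is also polynomial. Divide by $B$:
\[
f\bigl(\lambda,A(\lambda),\lambda^2+2m\lambda+h\bigr)\equiv f_0+f_1\lambda \pmod{B(\lambda)},
\]
where $f_0,f_1$ are polynomials in $(x,J)$. Then
\begin{equation}\label{Pf}
P_f=f_0P+f_1P_*,\qquad P_*=\lambda_1\pi_1+\lambda_2\pi_2=\Pi+i\,Y_{J_1}\wedge Y_{J_3+iJ_2},
\end{equation}
where the only nonzero brackets of $\Pi$ are $\{J_i,J_j\}=\varepsilon_{ijk}x_k$. To check the last equality, write $Y_{B(\lambda)}\wedge Y_{A(\lambda)}=\Theta_0+\lambda\Theta_1+\lambda^2\Theta_2=\Theta(\lambda)$. Then $\pi_j=i\Theta(\lambda_j)/(\lambda_j^2B'(\lambda_j))$, so $P_*=i\Theta_2-i\Theta_0/B(0)$, and $\Theta_0=iB(0)\Pi$.

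\subsection{All non-axial solutions}

\begin{thm}
Every non-axial polynomial solution on $\mathcal O$ has the form
\begin{equation}\label{main}
P'=\mathcal R_t^*P_f
\end{equation}
for a unique nonzero rational function $t(m)$ and a unique non-constant $f\in\C[S]$.

Conversely, (\ref{main}) is always a non-axial solution. If $P_{f,n}$ are the weight components of $P_f$, it is polynomial exactly when all the bivectors
\begin{equation}\label{crit}
t^n\Bigl(P_{f,n}-i\,\frac{t'}{t}\,Y_m\wedge P_{f,n}(dm,\cdot)\Bigr)
\end{equation}
are polynomial. This holds for every $f$ when $t$ is constant.
\end{thm}

The converse follows from the previous subsection, because (\ref{crit}) are the weight components of $\mathcal R_t^*P_f$. The slopes of (\ref{main}) have the sum
\begin{equation}\label{psum}
p=-2m-tJ_++t^{-1}J_- .
\end{equation}
This determines $t$, and the eigenvalues then determine $f$. The existence of $t$ and $f$ is proved in Section 4.

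\begin{cor}
Every real polynomial solution of (\ref{sys}) on $e^*(3)$ is axial.
\end{cor}
\begin{proof}
Otherwise it is non-axial on some real leaf with $c_1>0$ and $c_2\ne0$. There $p$ is real, and (\ref{psum}) forces $|t(m)|^2=-1$ for generic real $m$.
\end{proof}

\begin{cor}
The quadratic solutions $\mathcal R_t^*P_*$, $t\in\C^*$, are pairwise incompatible.
\end{cor}
\begin{proof}
All of them have $\beta=1/2$. If those with parameters $t_1,t_2$ are compatible, their mean is a solution whose $p$ is the mean of the two functions (\ref{psum}). The theorem gives $(t_1+t_2)(t_1^{-1}+t_2^{-1})=4$, so $t_1=t_2$.
\end{proof}

\begin{rem}
Non-constant $t$ do occur. For $f=\zeta+2\mu+\lambda^2$, formula (\ref{Pf}) gives $P_f=(|J|^2-2x_+)P-2J_+P_*$. Its weights are $0,1,2$, and $P_{f,0}(dm,\cdot)$ is proportional to $Y_m$. So (\ref{crit}) is polynomial for every polynomial $t(m)$.
\end{rem}

\section{Proof of the theorem}

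We first show that a non-axial solution separates on a curve of genus one, through a map of some degree $d$ along the orbits of the rotation. Polynomiality then identifies this curve with the spectral curve, and finally forces $d=1$. ``Very general $b$'' means outside a countable union of curves.

\subsection{Level surfaces and spectral curves}

Put $\langle G,G'\rangle=i\{G,G'\}$ and $X_G=\langle G,\cdot\rangle$, so that $X_mJ_\pm=\pm J_\pm$. Let $E_b$ be the spectral curve, completed by the points $\infty_\pm$ at which $\mu/\lambda^2=\pm1$. Let $\mathcal E$ be the total space of this family. Its affine part is smooth, with coordinate ring
\[
\mathcal A=\C[m,h,\lambda,\mu]/(\mu^2-W)=\C[S][m].
\]
A point of $M_b$ with $J_+\ne0$ determines
\[
e_0=(\lambda_0,\mu_0)\in E_b,\qquad \lambda_0=-x_+/J_+,\quad \mu_0=V(\lambda_0).
\]
Since $U_-=(W-V^2)/U_+$, this identifies $\{J_+\neq0\}\subset\mathcal O$ with $\C^*\times\operatorname{Spec}\mathcal A$. The surface $M_b$ also contains an orbit with $J_+=0$, $x_+\ne0$, which lies over $\infty_+$.

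We regard functions of weight zero as functions on $\mathcal E$ and drop the index of $\lambda_0,\mu_0$. On such functions
\[
\langle\mu,\lambda\rangle=\lambda^2,\qquad \langle h,\lambda\rangle=2\mu,\qquad \langle m,\cdot\rangle=0,\qquad X_{\log J_+}=-\partial,
\]
where $\partial$ is the derivative in $m$ at fixed $(\lambda,\mu)$, so $\partial h=-2\lambda$. Since $X_hJ_+=2x_+$, the flat forms on $M_b$ are
\begin{equation}\label{flat}
dz=\frac{d\lambda}{2\mu},\qquad d\varphi=d\log J_++\frac{\lambda\,d\lambda}{\mu}.
\end{equation}

The curve $E_b$ is singular on an irreducible curve $\Delta$ in the base, parametrized by the double root $l$ of $W$:
\[
W=(\lambda-l)^2r(\lambda),\qquad r=\lambda^2+2(m+l)\lambda+c_1l^{-2},\qquad m=-l+c_2l^{-2}+c_1l^{-3}.
\]
For general $l$ the curve is irreducible with one node. The class of $\infty_+-\infty_-$ in $\operatorname{Pic}^0E_b=\C^*$ is then
\begin{equation}\label{theta}
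\vartheta=\frac{m+2l+\sqrt{r(l)}}{m+2l-\sqrt{r(l)}} .
\end{equation}
As $l\to\infty$ we have $m+2l\sim l$, while the product of the numerator and denominator, $(m+l)^2-c_1l^{-2}$, tends to $0$. So $\vartheta$ is not constant. Hence $\infty_+-\infty_-$ is not a torsion class at a very general point of $\Delta$, or of the base.

\begin{lem}\label{dense}
For very general $b$ and any constant $\kappa$, the field $X_h+\kappa X_m$ has no algebraic integral curve in $M_b$.
\end{lem}
\begin{proof}
Such a curve would cover $E_b$, and on it $d\log J_+=(\kappa/2-\lambda)d\lambda/\mu$. The norm of $J_+$ would be a function on $E_b$ with divisor $n(\infty_+-\infty_-)$, $n>0$.
\end{proof}

We shall need the Pad\'e approximants of $\sqrt W=\lambda^2+m\lambda+\sum_{j\ge0}W_j\lambda^{-j}$. Put $\Omega_1=1$. For $d\ge2$, let $K(\lambda)$ be the determinant with rows $(W_j,\dots,W_{j+d-2})$ for $1\le j\le d-2$, and last row $(1,\lambda,\dots,\lambda^{d-2})$. Put
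\[
\Omega_d=K\mu+[K\sqrt W]_+\in\mathcal A,
\]
where $[\;]_+$ is the polynomial part. The function $\Omega_d$ has a pole of order at most $d$ at $\infty_+$ and a zero of order at least $d-1$ at $\infty_-$.

On an irreducible $E_b$ such functions form a line, by Riemann--Roch. So the $d-2$ linear equations for $K$ are independent, $\Omega_d\ne0$ on $E_b$, and
\[
\operatorname{div}\Omega_d=o_d+(d-1)\infty_--d\,\infty_+
\]
for a smooth point $o_d$. This applies whenever $W$ is not a square, hence to all but finitely many $b$.

Let $\psi_d(m,h)$ be the coefficient of $\lambda^{1-d}$ in $\Omega_d$ at $\infty_-$. It vanishes exactly when $o_d=\infty_-$, so it does not vanish identically on $\Delta$. For example, $\psi_2=-W_1=\frac12m(h-m^2)-c_2$.

Give $\lambda,m,h,\mu,c_2,c_1$ the degrees $1,1,2,2,3,4$. Then $W_j$ is homogeneous of degree $j+2$, and $\Omega_d$ is homogeneous of degree $d^2-d$.

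\subsection{The slopes are not integrals of motion}

From now on $P'$ is a non-axial polynomial solution, so $F$ is rational and $\sigma,\tau$ are polynomial.

\begin{lem}\label{slopes}
On a very general $M_b$, the slopes are distinct and neither is constant.
\end{lem}
\begin{proof}
Suppose $\kappa_1$ is not constant, and $\kappa_2$ is constant or equal to $\kappa_1$. By Lemma \ref{hydro}, the level curves of $\kappa_1$ contradict Lemma \ref{dense}. It remains to exclude the case of two constant slopes.

In that case $\rho_{1,2}$ are constant on $M_b$, by the same lemmas. If $\kappa_1\ne\kappa_2$, this makes $F$ constant on $M_b$. If $\kappa_1=\kappa_2$, the equation $\delta_\varphi=\beta_z$ gives $D_1\beta=0$, and again $F$ is constant on $M_b$. So $N$ descends to the base and (\ref{act}) holds.

By (\ref{flat}), the function $m$ and the periods of $\mu\,d\lambda/\lambda^2$ are actions. Near a general point of $\Delta$, let $y$ be the period over the vanishing cycle. On $\Delta$ we have $y=0$, and $dy$ is a nonzero multiple of $dh+2l\,dm$. Thus $(m,y)$ are local coordinates. By the Picard--Lefschetz formula, a multiple of the dual period is
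\[
I=y\log y+u(m,y),\qquad u\text{ holomorphic}.
\]
Along $\Delta$, the derivative $u_m$ is a nonzero multiple of $\int(\lambda-l)\,d\lambda/\mu$, taken between the two preimages of the node. This integral is $\pm\log\vartheta$ up to a constant. Hence $u_{mm}(m,0)\not\equiv0$.

Apply Lemma \ref{hydro} on the base, with $(m,y)$ in place of $(z,\varphi)$. This is allowed by (\ref{act}), and because $dm$ is not an eigencovector. For the resulting meromorphic $p,q$ we get
\[
p_m+q_y=0,\qquad q_m+pq_y-qp_y=0 .
\]
Closedness of $N^*dI$ means $I_{mm}+pI_{my}+qI_{yy}=0$, that is,
\[
q=-y\,\frac{u_{mm}+p\,u_{my}}{1+y\,u_{yy}} .
\]
Let $\ord$ denote the order in $y$. If $\ord p\ge1$, then $q_y=-p_m$ vanishes on $\Delta$, contrary to $u_{mm}(m,0)\not\equiv0$. So $\ord p\le0$ and $\ord q>\ord p$. If $q\ne0$, then $pq_y-qp_y$ has order exactly $\ord p+\ord q-1$, which is less than $\ord q_m$. This is impossible, so $q=0$.

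Thus $dy$ is an eigencovector, proportional to $dh+\kappa_jdm$ for one $j$. So the differential $\varpi=(2\lambda-\kappa_j)d\lambda/\mu$ has zero period over the vanishing cycle. The same holds for all continuations of this cycle along loops that preserve the two-valued function $\kappa_j$.

The family $E_b$ is not isotrivial, so its monodromy group has finite index in $SL_2(\mathbb Z)$. These cycles therefore span $H_1(E_b,\mathbb Q)$. The residues of $\varpi$ are $\mp2$, so all its periods lie in $2\pi i\,n^{-1}\mathbb Z$ for some $n$. Then $\exp(n\int\varpi)$ has divisor $2n(\infty_--\infty_+)$, a contradiction.
\end{proof}

\subsection{The curve of separation}

\begin{lem}\label{curve}
For very general $b$ there are a curve $T$ of genus one, a holomorphic differential $\eta$ and functions $\kappa,\rho$ on $T$, and a dominant rational map $M_b\dashrightarrow\operatorname{Sym}^2T$, written $e_1+e_2$, such that
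\begin{equation}\label{abel}
\begin{gathered}
\kappa_j=\kappa(e_j),\qquad \rho_j=\rho(e_j),\\
dz=e_1^*\eta+e_2^*\eta,\qquad d\varphi=e_1^*(\kappa\eta)+e_2^*(\kappa\eta).
\end{gathered}
\end{equation}
The function $\kappa$ has exactly two poles $o_\pm$. They are simple, and $\kappa\eta$ has residues $\mp1/d$ there, for an integer $d\ge1$. A general rotation orbit maps to a pencil $|e_1+e_2|$, on which $J_+^d$ is a coordinate. This coordinate is $\infty$ at the member containing $o_+$ and $0$ at the member containing $o_-$.
\end{lem}
\begin{proof}
Let $\mathbb K=\C(M_b)(\kappa_1)$. Let $T_j$ be the smooth projective curve whose function field is the algebraic closure of $\C(\kappa_j)$ in $\mathbb K$. Define 1-forms $\eta_{1,2}$ by
\[
dz=\eta_1+\eta_2,\qquad d\varphi=\kappa_1\eta_1+\kappa_2\eta_2 .
\]
They are dual to $D_1,D_2$, so $d\kappa_j\wedge\eta_j=d\rho_j\wedge\eta_j=0$ by Lemma \ref{hydro}. Differentiating the two defining equations gives $d\eta_j=0$. Thus $\eta_j$ and $\rho_j$ come from $T_j$. The map to $T_1\times T_2$ is dominant, and $dz$ is holomorphic on every smooth projective model of $\mathbb K$. So each $\eta_j$ is holomorphic, and $T_j$ has positive genus.

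If $\mathbb K=\C(M_b)$, then $\kappa_1$ is constant on the orbits, because these are rational curves. Together with $D_2\kappa_1=0$ this contradicts Lemma \ref{slopes}. So $\mathbb K$ is a quadratic extension, conjugation identifies $T_1$ and $T_2$ with one curve $T$, and (\ref{abel}) follows. The map $\eta'\mapsto e_1^*\eta'+e_2^*\eta'$ embeds the holomorphic forms of $T$ in those of $E_b\times\mathbb P^1$. Hence $T$ has genus one.

The class of $e_1+e_2$ is constant on an orbit. So the completion of a general orbit covers a general pencil. The trace of $\kappa\eta$ to this pencil has one pole for each pole of $\kappa$, with the same order and residue. It pulls back to $d\log J_+$. Therefore $\kappa$ has at most two poles, both simple. A non-constant function on $T$ cannot have fewer. The covering is then totally ramified over two points, so it is a power map.
\end{proof}

Since $\rho_1-\rho_2=\beta(\kappa_1-\kappa_2)\ne0$, the function $\rho$ is not constant. It has no poles other than $o_\pm$, because $\sigma=\rho_1+\rho_2$ is finite on every orbit.

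The reflection $(x_2,J_2)\mapsto(-x_2,-J_2)$ reverses $P$, preserves $\mathcal O,m,h$, and reverses weights. It preserves the family (\ref{main}), replacing $t$ by $-1/t$ and $f$ by $-f(\lambda,-\mu,\zeta)$. So we may assume that $\sigma$ has a component of positive weight. Then $\rho$ has a pole of some order $k\ge1$ at $o_+$.

\begin{lem}\label{ident}
One can identify $T$ with $E_b$ so that $o_+=o_d$, $o_-=\infty_-$ and $e_1+e_2\sim e_0+o_d$. Then $\rho$ is the restriction of a rational function $\Lambda$ on $\mathcal E$. This function has a pole of order $k$ along the section $o_d$, and no poles outside the sections $o_d$ and $\infty_-$. The top weight component of $\sigma$ is $Q=g\,(J_+^d\Omega_d)^k$ with $g\in\C[m,h]$, and
\begin{equation}\label{Z}
Z\Lambda=0,\qquad Z=\partial+\frac1{dk}\,\bigl\langle\,\cdot\,,\log(g\,\Omega_d^k)\bigr\rangle .
\end{equation}
\end{lem}
\begin{proof}
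Define $\iota:E_b\to T$ by $e_1+e_2\sim\iota(e_0)+o_+$. By (\ref{abel}), $\iota^*\eta=dz$, so $\iota$ is an unramified covering. Let $J_+\to\infty$ with $e_0$ fixed, and number the points so that $e_1\to o_+$ and $e_2\to\iota(e_0)$.

Let $w$ be the leading term of $p=\kappa(e_1)+\kappa(e_2)$. It is a rational function of weight $d$. Near $o_+$ the form $\kappa\eta-\frac1d\,d\log\kappa$ is holomorphic. So (\ref{abel}) gives, in the limit,
\begin{equation}\label{w}
\tfrac1d\,d\log w=d\varphi-\iota^*(\kappa\eta).
\end{equation}
By (\ref{flat}), the function $w/J_+^d$ on $E_b$ therefore has divisor
\[
\iota^*o_+-\iota^*o_--d\,\infty_++d\,\infty_- .
\]
The leading terms of $\sigma$ and $\tau$ on $M_b$ are $Q=\mathrm{const}\cdot w^k$ and $Q\cdot(\rho\circ\iota)$. Now $Q$ is polynomial, and $M_b$ has an orbit over every point of $E_b$ except $\infty_-$. Hence $\iota^{-1}(o_-)=\{\infty_-\}$, and $\iota$ is an isomorphism.

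Identify the two curves by $\iota$. The divisor above shows that $o_+=o_d$ and that $w$ is a multiple of $J_+^d\Omega_d$ on $M_b$. The integers $d$ and $dk$ are the degrees of $p$ and $\sigma$ in $J_+$, so they do not depend on the very general $b$. We obtain $Q=g(J_+^d\Omega_d)^k$. Here $g$ is polynomial, since $g\Omega_d^k\in\mathcal A$ and $\Omega_d$ vanishes identically on at most finitely many $E_b$.

Define $\Lambda$ by writing the top weight component of $\tau$ as $Q\Lambda$. The top weight part of $\{\sigma,\tau\}=0$ is $X_Q\Lambda=0$, which is (\ref{Z}).

It remains to exclude a pole of $\Lambda$ along the preimage of a curve $\Gamma$ in the base. Suppose there is one, and take a general $b_0\in\Gamma$. Then $\Lambda$ tends to infinity at all points of $E_{b_0}$ outside a finite set $\Sigma$. Fix $J_+\in\C^*$. Let very general $b$ tend to $b_0$, while $e_0$ tends to a general point of $E_{b_0}$. The eigenvalues $\Lambda(e_j)$ stay bounded, because $\sigma,\tau$ are polynomial. So every limit of $e_1+e_2$ is a member of $|e_0+o_d|$ supported in $\Sigma$.

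For general $e_0$, no such member consists of smooth points. Hence $\Gamma=\Delta$, and the limit is the unique member through the node, whatever the value of $J_+$. But $o_d\ne\infty_-$ at $b_0$. So the pencils have a coordinate, continuous up to $b_0$, equal to $\infty$ and $0$ at the members through $o_d$ and $\infty_-$. The nodal member has a finite nonzero coordinate, whereas $e_1+e_2$ has coordinate $C_bJ_+^d$ with $C_b$ independent of $J_+$. These values cannot have the same finite nonzero limit for all $J_+$.
\end{proof}

\subsection{Local analysis at the pole}

\begin{lem}\label{local}
The polynomial $g$ depends only on $m$. If an irreducible factor $\pi$ of $\psi_d$ depends on $h$, then $\Lambda$ is constant on $E_b$ for general $b$ with $\pi(b)=0$.
\end{lem}
\begin{proof}
Let $\pi(m,h)$ be any irreducible polynomial depending on $h$, and let $j\ge0$ be its multiplicity in $g$. Work near the point $o_d(b_0)$, where $b_0$ is general on $\{\pi=0\}$. Take local coordinates $(m,\pi,y)$ on $\mathcal E$, with $y=0$ on the section $o_d$. Then $\langle\pi,y\rangle$ is a unit.

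Near $\infty_\pm$, the field $\partial$ equals $\pm\langle\cdot,\log(1/\lambda)\rangle$ plus a regular field. So in all cases $Z$ equals $\frac1{dk}\langle\cdot,\log\widehat Q\rangle$ plus a regular field, where $\widehat Q$ has the divisor of $g$ plus $k(o_d-\infty_-)$.

Put $\wt m=0$, $\wt\pi=1$ and $\wt y=n\ge1$. Write $\operatorname{in}$ for the initial form of lowest weight. The singular part of $Z$ lowers weights by $n+1$, and regular fields lower them by at most $n$. So the Jacobian of $\operatorname{in}\Lambda$ and $\operatorname{in}\widehat Q$ in $(\pi,y)$ vanishes. By Euler's identity,
\begin{equation}\label{euler}
(\operatorname{in}\Lambda)^{\wt\widehat Q}=C(m)\,(\operatorname{in}\widehat Q)^{\wt\Lambda}.
\end{equation}
Below we omit unit factors.

First let $\pi\nmid\psi_d$ (this includes $d=1$, where $o_1=\infty_+$). Then $\widehat Q=\pi^jy^k$. For large $n$, Lemma \ref{ident} gives $\operatorname{in}\Lambda=\pi^{j'}y^{-k}$ with $j'\ge0$. By (\ref{euler}), $j'=-j$, so $j=0$.

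Now let $\pi\mid\psi_d$. The section $\infty_-$ is $y=y_0(m,\pi)$, where $y_0$ is a unit times $\pi^e$ with $e\ge1$. We have
\[
\widehat Q=\frac{\pi^jy^k}{(y-y_0)^k},\qquad \Lambda=\frac{\widehat\Lambda}{y^k(y-y_0)^{k'}},
\]
with $\widehat\Lambda$ holomorphic and not divisible by $y$. For large $n$, (\ref{euler}) shows that $\widehat\Lambda|_{y=0}$ has order $e(k+k')-j$ in $\pi$.

Now take $n=e$. Then $\wt\Lambda\le-j$ and $\wt\widehat Q=j$. If $j>0$, the right side of (\ref{euler}) has a pole along $\pi=0$ and the left side does not. So $j=0$, and (\ref{euler}) gives $\wt\Lambda=0$. It follows that $y^{k+k'}$ divides $\widehat\Lambda|_{\pi=0}$. Thus $\Lambda$ has no pole on the complete curve $E_{b_0}$, and is constant on it.
\end{proof}

Since $m$ commutes with all functions of weight zero, we now have
\begin{equation}\label{Z2}
Z=\partial+\tfrac1d\,\langle\,\cdot\,,\log\Omega_d\rangle .
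\end{equation}

\subsection{The degree of the covering}

\begin{lem}\label{done}
$d=1$.
\end{lem}
\begin{proof}
Suppose $d\ge2$. Filter $\mathcal A$ by degree, now treating $c_1,c_2$ as constants. The associated graded ring is the domain obtained by setting $c_1=c_2=0$. Denote top degree forms, also of fractions, by the superscript $0$.

By Lemma \ref{ident}, $\Lambda=\widetilde\Lambda/\Omega_d^n$ for some $n$ and some $\widetilde\Lambda\in\mathcal A$. Subtracting a constant from $\Lambda$ if necessary, we may assume that $\Lambda^0$ is not constant. Both $\partial$ and the bracket have degree $-1$. Hence $Z^0\Lambda^0=0$, where $Z^0$ is (\ref{Z2}) at $c_1=c_2=0$.

\emph{The limiting field.} Put
\[
G=\sqrt h,\quad m_\pm=m\pm G,\quad v=\frac{m_+}{m_-},\quad \xi=\lambda+m+\frac{\mu}{\lambda},\quad s=\frac{\xi-m_+}{\xi-m_-}.
\]
Then $\xi$ is a coordinate on the nodal curve $\mu^2=\lambda^2(\lambda^2+2m\lambda+h)$. It equals $\infty$ at $\infty_+$, $0$ at $\infty_-$, and $m_\pm$ at the node. From $2\lambda\xi=(\xi-m_+)(\xi-m_-)=\langle h,\xi\rangle$ we get
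\[
\langle G,\log s\rangle=1,\qquad \lambda=2G^2s/m_++O(s^2).
\]
Let $u_n=(m_+^n-m_-^n)/(2G)$. The function $\xi^{d-1}(u_{d-1}\xi-u_d)$ takes equal values at $\xi=m_\pm$, so it is a polynomial in $m,h,\lambda,\mu$. It has degree $2d-2$, and it has the zero and pole prescribed for $\Omega_d^0$. Neither of these two functions vanishes identically on a curve with $h\ne m^2$. So their ratio is a constant times a power of $m^2-h$, and comparing degrees gives the exponent $(d-1)(d-2)/2$. In terms of $s$,
\begin{equation}\label{Om0}
\Omega_d^0=\mathrm{const}\cdot(m_+m_-)^{d(d-1)/2}\,\frac{(1-s/v)^{d-1}(1-sv^{d-1})}{(1-s)^d}.
\end{equation}
We also have $\partial G=-\lambda/G$ and $\partial\log s=1/m_++O(s)$. Therefore $Z^0m=1$ and
\begin{equation}\label{Z0}
Z^0G=\frac{1-v^d}{d\,v}\,s+O(s^2),\qquad Z^0\log s=\frac{3-d}{2m_+}+\frac{d-1}{2m_-}+O(s).
\end{equation}
Substitute $m=-iG\cot\theta$, so that $v=e^{2i\theta}$. By (\ref{Om0}) we can expand
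\[
\Lambda^0=\sum_{j\ge0}\Lambda_j(m,G)\,s^j .
\]
The coefficients are rational, and regular where $Gm_+m_-\ne0$.

\emph{Boundary conditions.} We claim that
\begin{equation}\label{bc}
\Lambda_j=0\quad\text{at}\quad\theta=\pm\pi/d,\qquad j\ge1 .
\end{equation}
At these values of $\theta$, the function (\ref{Om0}) vanishes to order $d$ at the point $\infty_-$, which is $s=v$. So $\psi_d^0$ vanishes on the curve $m^2=-h\cot^2(\pi/d)$. Hence the top form of some irreducible factor $\psi$ of $\psi_d$ vanishes on this curve.

This factor depends on $h$. For $d\ge3$ this is because $\cot(\pi/d)\neq0$. For $d=2$ it is because $\psi_2$ is irreducible when $c_2\ne0$. By Lemma \ref{local}, $\psi$ divides
\[
\Omega_d^{n+1}\langle h,\Lambda\rangle=\Omega_d\langle h,\widetilde\Lambda\rangle-n\widetilde\Lambda\langle h,\Omega_d\rangle\in\mathcal A .
\]
The same expression formed from $\Omega_d^0$ and $\widetilde\Lambda^0$ is either zero or the top form of this element. In both cases it is divisible by $\psi^0$. Thus $s\,\partial_s\Lambda^0=0$ at $\theta=\pm\pi/d$, which is (\ref{bc}).

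\emph{The contradiction.} Let $\Phi=e^{(2-d)i\theta}/\sin\theta$. The second formula in (\ref{Z0}) reads $Z^0\log s=\partial_m\log\Phi+O(s)$, with the derivative taken at fixed $G$. At order $s^0$, the equation $Z^0\Lambda^0=0$ gives $\Lambda_0=\Lambda_0(G)$.

Suppose $\Lambda_0$ is constant, and let $\Lambda_j$ be the first nonzero coefficient with $j\ge1$. The terms of order $s^j$ give $\Lambda_j=C(G)\Phi^{-j}$, which contradicts (\ref{bc}).

So $\Lambda_0'\ne0$. The terms of order $s$ give
\[
\partial_\theta(\Phi\Lambda_1)=\frac{2iG\,\Lambda_0'(G)}{d}\cdot\frac{i\sin d\theta}{\sin^3\theta}.
\]
Fix a general $G$. By (\ref{bc}), the function $\sin d\theta/\sin^3\theta$ then has a meromorphic primitive vanishing at both $\pm\pi/d$. The odd part $\Psi$ of this primitive is again a primitive, and $\Psi(\pi/d)=0$.

On the other hand, $\Psi+d/\sin\theta$ is holomorphic and zero at $\theta=0$. Its derivative is
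\[
\frac{\sin d\theta-\frac d2\sin2\theta}{\sin^3\theta}\le0\qquad\text{for }0<\theta\le\pi/d,
\]
because $\sin\theta/\theta$ decreases on $(0,\pi]$. So $\Psi(\pi/d)\le-d/\sin(\pi/d)<0$, a contradiction.
\end{proof}

\subsection{Recovering the bivector}

Now $Z=\partial$ and $o_1=\infty_+$. By Lemma \ref{ident}, $\Lambda$ lies in $\mathcal A=\C[S][m]$ and does not depend on $m$. So $\Lambda=f$ is a non-constant element of $\C[S]$.

We have $w=-tJ_+$ for a nonzero rational function $t(m,h)$. Then (\ref{w}) and (\ref{flat}) give $\kappa=2\lambda$ on $E_b$.

At $\infty_+$ write $\Lambda\sim\ell(m,h)\lambda^k$. The leading term of $\partial\Lambda=0$ is $\ell_h=0$. Comparing $Q=\ell(m)(w/2)^k$ with $Q=g(m)J_+^k$ shows that $t=t(m)$.

The pencil $|e_0+\infty_+|$ consists of the level sets of
\[
\chi=\frac{\mu+V(\lambda)}{\lambda-\lambda_0}.
\]
This function vanishes at $\infty_-$, and $\chi\sim2\lambda$ at $\infty_+$. By Lemma \ref{curve}, $\chi(e_j)$ is proportional to $J_+$ on each orbit. Letting $J_+\to\infty$ shows that $\chi(e_j)=w=-tJ_+$. Thus $e_1,e_2$ are the two solutions of $\mu+V(\lambda)=-tU_+(\lambda)$ other than $(\lambda_0,-\mu_0)$.

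Sklyanin's points $(\lambda_j,\mu_j)$ satisfy this equation with $t=1$. So $e_1,e_2$ are their pull-backs by $\mathcal R_t$. Hence $P'$ and $\mathcal R_t^*P_f$ have the same slopes $2\lambda(e_j)$ and the same eigenvalues $f(e_j)$, and therefore the same control matrix. Lemma \ref{uniq} gives $P'=\mathcal R_t^*P_f$. The theorem is proved.

\section{Concluding remarks}

We have determined all polynomial solutions of (\ref{sys}) for the Lagrange top that depend on gravity, on every leaf with $c_1c_2\ne0$. A polynomial solution on $e^*(3)$ is determined by its restrictions to these leaves. In this class Sklyanin's separation is unique up to the maps $\mathcal R_{t(m)}$, and its complex nature cannot be avoided. The proof used only that $P'$ is rational and that $\sigma,\tau$ are polynomial, so (\ref{main}) holds under this weaker assumption.

Two things are not done here. First, the axial solutions are characterized by Remark \ref{axial} but are not listed, since they belong to the circle action rather than to the top. Second, general rational solutions are not classified. Lemmas \ref{slopes} and \ref{curve} hold for all non-axial ones, but the exclusion of $d\ge2$ depends on the position of the poles. Indeed, for $d=2$ the field (\ref{Z2}) has the first integral $2\Omega_2+m^2=\zeta+2\mu+\lambda^2$, whose pole lies at $\infty_+$.

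\begin{thebibliography}{99}
\bibitem{ar} W.W. Adams, M.J. Razar, Multiples of points on elliptic curves and continued fractions, Proc. London Math. Soc. 41 (1980), 481--498.
\bibitem{fp} G. Falqui, M. Pedroni, Separation of variables for bi-Hamiltonian systems, Math. Phys. Anal. Geom. 6 (2003), 139--179.
\bibitem{fe} R.L. Fernandes, Completely integrable bi-Hamiltonian systems, J. Dynam. Differential Equations 6 (1994), 53--69.
\bibitem{gz} L. Gavrilov, A. Zhivkov, The complex geometry of the Lagrange top, Enseign. Math. 44 (1998), 133--170.
\bibitem{hu} J. Hurtubise, Separation of variables and the geometry of Jacobians, arXiv:math-ph/0702032.
\bibitem{kpr} V.B. Kuznetsov, M. Petrera, O. Ragnisco, Separation of variables and B\"acklund transformations for the symmetric Lagrange top, arXiv:nlin/0403028.
\bibitem{li} J.B. Little, Translation manifolds and the converse of Abel's theorem, Compositio Math. 49 (1983), 147--171.
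\bibitem{mm} F. Magri, C. Morosi, A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson--Nijenhuis manifolds, Quaderno S/19, Universit\`a di Milano, 1984.
\bibitem{me} C. M\'edan, The bi-Hamiltonian structure of the Lagrange top, Phys. Lett. A 215 (1996), 176--180.
\bibitem{mt} C. Morosi, G. Tondo, The quasi-bi-Hamiltonian formulation of the Lagrange top, arXiv:nlin/0201028.
\bibitem{sk} E.K. Sklyanin, Separation of variables. New trends, Progr. Theor. Phys. Suppl. 118 (1995), 35--60.
\bibitem{to} G. Tondo, Haantjes algebras of the Lagrange top, arXiv:1801.02926.
\bibitem{ts08} A.V. Tsiganov, On bi-hamiltonian geometry of the Lagrange top, arXiv:0802.3951.
\bibitem{ts11} A.V. Tsiganov, On natural Poisson bivectors on the sphere, arXiv:1010.3492.
\bibitem{ts24} A.V. Tsiganov, On tensor invariants for integrable cases of Euler, Lagrange and Kovalevskaya rigid body motion, arXiv:2410.10109.
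\bibitem{va} P. Vanhaecke, Integrable systems and symmetric products of curves, arXiv:solv-int/9402002.
\end{thebibliography}

\end{document}
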